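# Computing Interval and Strongly Chordal Square Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** A square root of a graph $G$ is a graph $H$ on the same vertices in which the pairs at distance one or two are exactly the edges of $G$. Lau and Corneil showed in 2004 that proper interval square roots can be found in polynomial time, while the existence of a chordal square root is NP-complete. We settle the two principal classes in between, the interval graphs and the strongly chordal graphs. We prove the following.

- Squares of interval graphs are characterized by three conditions on their maximal cliques. If such a square is connected, its clique path is unique up to reversal.
- In $O(n^2)$ time one can compute an interval square root of an $n$-vertex graph or report that there is none.
- It is NP-complete to decide whether a graph has a strongly chordal square root. The same holds for square roots that are intersection graphs of directed paths in a rooted tree.

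Thus the problem is easy for directed paths in a path and hard for directed paths in a rooted tree. All three results rest on a correspondence between the maximal cliques of the square and the closed neighborhoods of the root.

## 1. Introduction

The *square* $H^2$ of a graph $H$ is obtained by joining all pairs of vertices at distance two, and $H$ is then a *square root* of $H^2$. Motwani and Sudan [18] proved that recognizing squares is NP-complete. Much of the later work asks for a root in a prescribed class. Polynomial algorithms are known, for example, for trees [16], bipartite graphs [11], graphs of girth at least six [5] and outerplanar graphs [9]. The problem is NP-complete for roots of girth four [5], roots of girth five [6] and 6-apex roots [3].

For chordal roots, Lau and Corneil [12] gave a polynomial algorithm for proper interval graphs and proved NP-completeness for chordal graphs and for split graphs. Algorithms followed for block graphs [15], strongly chordal split graphs [13], trivially perfect and threshold graphs [17], and ptolemaic graphs and 3-sun-free split graphs [14]. These results leave open the middle of the chain

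$$\text{proper interval}\subset\text{interval}\subset\text{directed path}\subset\text{strongly chordal}\subset\text{chordal}.$$

To our knowledge, none of the three middle classes has been settled before. We settle all three.

Our starting point is an idea of Farzad, Lau, Le and Tuy [5]. They showed that if the root has girth at least seven, then every maximal clique of its square is the closed neighborhood of a vertex, which we call a *center* of the clique. The intersections of the maximal cliques then reveal the root. The roots considered here may have many triangles, but the Helly property still provides centers, as is known from work on chordal roots (see, for example, [14]). What changes is that the square no longer determines the centers. They have to be chosen, all distinct, subject to a symmetry rule: the center of $C$ lies in $C'$ exactly when the center of $C'$ lies in $C$. We show that this choice is a 2-SAT problem for interval roots and can encode 3-SAT for directed path roots.

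Section 2 characterizes the squares of interval graphs and proves that their clique paths are unique. Section 3 turns the characterization into an $O(n^2)$ algorithm. Section 4 proves NP-completeness for directed path graphs, strongly chordal graphs and dually chordal graphs. Section 5 lists some remaining questions.

**Definitions and notation.** Graphs are finite and simple. The closed neighborhood of $v$ in $H$ is $N_H[v]$. We will often use the following restatement of the definition of a square.

> $(\ast)$ Two distinct vertices are adjacent in $H^2$ if and only if some set $N_H[v]$ contains both.

In particular, every $N_H[v]$ is a clique of $H^2$. The graphs $H$ and $H^2$ have the same components, so we may restrict attention to connected graphs.

An *interval graph* is the intersection graph of closed intervals of the real line. A *clique path* of $G$ is an ordering $C_1,\dots,C_q$ of all its maximal cliques in which the cliques containing any given vertex are consecutive. A graph has a clique path if and only if it is an interval graph [8]. In that case $q\le|V_G|$, and a clique path can be found in linear time [2]. Given a clique path, the *range* of a vertex $v$ is
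$$R(v)=\{i: v\in C_i\}=\{a(v),a(v)+1,\dots,b(v)\}.$$

A *directed path graph* is the intersection graph of the node sets of directed paths in a rooted tree whose edges point away from the root. A graph is *strongly chordal* if it is chordal and every even cycle of length at least six has a chord joining two vertices at odd distance on the cycle. A graph $H$ is *dually chordal* if there is a tree on $V_H$ in which every $N_H[v]$ induces a subtree. It is *neighborhood-Helly* if every family of pairwise intersecting closed neighborhoods has a common vertex. We use the known inclusions [4, 19]

$$\text{interval}\subset\text{directed path}\subset\text{strongly chordal}\subset\text{dually chordal}\subset\text{neighborhood-Helly}.$$

## 2. Squares of interval graphs

We begin with the counterpart of [5, Proposition 2.1]. It is used for both the algorithm and the hardness proof.

**Proposition 2.1.** *Let $G=H^2$, where $H$ is neighborhood-Helly.*

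*(i) Every maximal clique $C$ of $G$ has a center, that is, a vertex $w$ with $C=N_H[w]$.*

*(ii) If $w,w'$ are centers of distinct maximal cliques $C,C'$, then $w\ne w'$, and $w\in C'$ if and only if $w'\in C$.*

*Proof.* (i) The sets $N_H[v]$, $v\in C$, intersect pairwise, so they have a common vertex $w$. Then $C\subseteq N_H[w]$. Equality holds because $N_H[w]$ is a clique of $G$ and $C$ is maximal.

(ii) We have $w\ne w'$ because $C\ne C'$. Each of the two memberships says that $ww'\in E_H$. ∎

The next definition describes a system of centers in terms of $G$ alone.

**Definition 2.2.** Let $C_1,\dots,C_q$ be a clique path of $G$. A *spine* for it is a sequence $w_1,\dots,w_q$ of distinct vertices with the following properties.

- **(S1)** For all $i$ and $j$, we have $w_i\in C_i$, and $w_i\in C_j$ if and only if $w_j\in C_i$.
- **(S2)** For every vertex $v$, there is an $i$ with $R(v)\subseteq R(w_i)$.
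- **(S3)** For every vertex $v$ with $a(v)>1$ and $b(v)<q$, we have $w_{a(v)-1}\notin C_{b(v)+1}$.

These conditions depend only on the ranges of $w_1,\dots,w_q$. By (S1), the reverse of a spine is a spine for the reversed clique path.

Spines need not be unique. Let $q=3$, and take three vertices of range $\{1,2,3\}$ and one vertex of each of the ranges $\{1\}$, $\{1,2\}$, $\{2,3\}$, $\{3\}$. The first three vertices form a spine. So do three vertices with ranges $\{1,2\}$, $\{1,2,3\}$, $\{2,3\}$.

Call a vertex $u$ *outer* if no vertex $v$ has both $a(v)<a(u)$ and $b(v)>b(u)$.

**Proposition 2.3.** *Let $w_1,\dots,w_q$ be a spine for a clique path of a connected graph $G$. Then*

*(i) the sequences $a(w_1),\dots,a(w_q)$ and $b(w_1),\dots,b(w_q)$ are non-decreasing;*

*(ii) $w_j\in C_{j+1}$ and $w_{j+1}\in C_j$ for $1\le j<q$; and*

*(iii) every $w_i$ is outer.*

*Proof.* (i) Suppose that $i<j$ and $h:=b(w_i)>b(w_j)$. Then $i<j<h$, since $j\le b(w_j)$. By (S1), $R(w_h)$ contains $i$ and $h$, and therefore $j$. By (S1) again, $h\in R(w_j)$, a contradiction. The claim for $a$ follows by reversal.

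(ii) Since $G$ is connected, some vertex lies in $C_j\cap C_{j+1}$. By (S2), some $R(w_i)$ contains $j$ and $j+1$. If $i\le j$, then $b(w_j)\ge b(w_i)\ge j+1$, so $w_j\in C_{j+1}$. If $i\ge j+1$, then $a(w_{j+1})\le a(w_i)\le j$, so $w_{j+1}\in C_j$. The two conclusions are equivalent by (S1).

(iii) If $w_i$ is not outer, then (S2) gives a $j$ with $a(w_j)<a(w_i)$ and $b(w_j)>b(w_i)$. This contradicts (i). ∎

We can now state the characterization.

**Theorem 2.4.** *A connected graph $G$ is the square of an interval graph if and only if it has a clique path with a spine. Given a clique path and a spine, an interval square root can be constructed in $O(|V_G|^2)$ time.*

*Proof.* Both directions use the following observation. Let $[l_i,r_i]$, $1\le i\le q$, be intervals with $l_1<\dots<l_q$ and $r_1<\dots<r_q$. Put $r_0=-\infty$ and $l_{q+1}=+\infty$. An interval $[x,y]$ meets $[l_i,r_i]$ if and only if $x\le r_i$ and $l_i\le y$. Hence the indices of the intervals it meets are consecutive. For $a\le b$, these indices are exactly $a,\dots,b$ if and only if
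$$r_{a-1}<x\le r_a\quad\text{and}\quad l_b\le y<l_{b+1}.\tag{1}$$

*Necessity.* Let $G=H^2$, and represent $H$ by intervals $I_v$ with pairwise distinct endpoints. Each maximal clique of $G$ has a center $w$ by Proposition 2.1. If $I_w\subseteq I_{w'}$, then $N_H[w]\subseteq N_H[w']$, so $w'$ is a center of the same clique. We may therefore choose for each maximal clique a center whose interval is inclusion-maximal among all the $I_v$.

The chosen centers are distinct, and none of their intervals contains another. Number them $w_1,\dots,w_q$ so that the intervals $I_{w_i}=[l_i,r_i]$ have increasing left endpoints and increasing right endpoints. Put $C_i=N_H[w_i]$. By the observation, $C_1,\dots,C_q$ is a clique path of $G$, and (S1) is immediate.

For (S2), the clique $N_H[v]$ of $G$ lies in some $C_i$. If $j\in R(v)$, then $w_j\in N_H[v]\subseteq C_i$, so $j\in R(w_i)$ by (S1).

For (S3), let $I_v=[x,y]$. By (1), $r_{a(v)-1}<x\le y<l_{b(v)+1}$. Thus $w_{a(v)-1}$ and $w_{b(v)+1}$ have disjoint intervals, as required.

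*Sufficiency.* Let $w_1,\dots,w_q$ be a spine. Give $w_i$ the interval $I_{w_i}=[l_i,r_i]$, where
$$l_i=i,\qquad r_i=b(w_i)+\frac{i}{q+1}.$$
We have $l_i<r_i$. Both sequences are strictly increasing, by Proposition 2.3(i), and no $r_i$ equals any $l_j$. For $i\le j$, the intervals $I_{w_i}$ and $I_{w_j}$ meet if and only if $j\le b(w_i)$. With (S1), it follows for all $i,j$ that $I_{w_i}$ meets $I_{w_j}$ if and only if $j\in R(w_i)$.

Let $v$ be any other vertex, and write $a=a(v)$ and $b=b(v)$. We choose an interval $I_v$ that satisfies (1) and is contained in some $I_{w_i}$.

*Case 1: $r_a<l_b$.* Put $I_v=[r_a,l_b]$, which satisfies (1). By (S2), some $R(w_i)$ contains $a$ and $b$. Then $I_{w_i}$ meets both $I_{w_a}$ and $I_{w_b}$, so it contains $I_v$.

*Case 2: $l_b<r_a$.* We have $r_{a-1}<l_{b+1}$. This is trivial if $a=1$ or $b=q$, and follows from (S3) otherwise. Hence there is a point $x$ with
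$$\max\{r_{a-1},l_b\}<x<\min\{r_a,l_{b+1}\}.$$
Put $I_v=[x,x]$. This interval satisfies (1), and it lies in $I_{w_a}$ because $l_a\le l_b<x<r_a$.

Let $H$ be the intersection graph of all these intervals. For every vertex $v$, the interval $I_v$ meets $I_{w_i}$ exactly when $i\in R(v)$. Therefore $N_H[w_i]=C_i$ for all $i$. Moreover, every $I_v$ lies in some $I_{w_i}$, so every $N_H[v]$ lies in some $C_i$. By $(\ast)$, $H^2=G$. The construction takes $O(|V_G|^2)$ time. ∎

An interval graph may have exponentially many clique paths. For the squares in Theorem 2.4 this does not happen.

**Corollary 2.5.** *If a connected graph $G$ is the square of an interval graph, then its clique path is unique up to reversal. In particular, every clique path of $G$ has a spine.*

*Proof.* Take a clique path $C_1,\dots,C_q$ with a spine $w_1,\dots,w_q$, and let $1\le j<q$. We claim that some vertex $u$ has $a(u)=j<b(u)$.

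- If $j=1$, take $u=w_1$, by Proposition 2.3(ii).
- If $j>1$ and $w_{j-1}\notin C_{j+1}$, then $w_{j+1}\notin C_{j-1}$ by (S1). Since $w_{j+1}\in C_j\cap C_{j+1}$, we can take $u=w_{j+1}$.
- If $j>1$ and $w_{j-1}\in C_{j+1}$, take any $u\in C_j\setminus C_{j-1}$. Then $a(u)=j$, and $b(u)=j$ would violate (S3).

By reversal, there is also a vertex $u'$, possibly equal to $u$, with $a(u')<j+1=b(u')$. Thus $C_j$ and $C_{j+1}$ are the only maximal cliques that contain both $u$ and $u'$. In any clique path, the cliques containing both of two given vertices are consecutive. So $C_j$ and $C_{j+1}$ are next to each other in every clique path. As this holds for all $j$, the result follows. ∎

## 3. Computing interval square roots

This section gives an algorithm for the following problem.

SQUARE OF INTERVAL GRAPH
*Instance:* A graph $G$.
*Question:* Is there an interval graph $H$ with $G=H^2$?

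By Section 2, it suffices to compute one clique path and decide whether it has a spine. We do this in two steps. Subsection 3.1 describes a spine by a counting function, and Subsection 3.2 expresses the conditions on that function in 2-SAT. Throughout, $G$ is connected, has $n$ vertices, and comes with a clique path $C_1,\dots,C_q$.

### 3.1. Spines as counting functions

List the outer vertices as $u_1,\dots,u_p$ in lexicographic order of the pairs $(a(u),b(u))$, breaking ties arbitrarily. Then $a$ is non-decreasing along the list. So is $b$: if $a(u_s)<a(u_t)$, then $b(u_s)\le b(u_t)$ because $u_t$ is outer.

**Lemma 3.1.** *If the clique path has a spine, then it has one that is a subsequence of $u_1,\dots,u_p$.*

*Proof.* By Proposition 2.3, the vertices of a spine are outer, and their ranges appear in lexicographic order. Only vertices with equal ranges can be out of order with respect to the list. Permuting such vertices preserves (S1)–(S3). ∎

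Let $w_1,\dots,w_q$ be any subsequence of $u_1,\dots,u_p$ of length $q$. Its *counting function* is
$$P(t)=|\{w_1,\dots,w_q\}\cap\{u_1,\dots,u_t\}|,\qquad 0\le t\le p.$$
The counting functions are exactly the integer functions with
$$P(0)=0,\qquad P(p)=q,\qquad P(t-1)\le P(t)\le P(t-1)+1\quad(1\le t\le p).\tag{2}$$

For $0\le j\le q$, define
$$\alpha(j)=|\{t:a(u_t)\le j\}|,\qquad \beta(j)=|\{t:b(u_t)\le j\}|.$$
These numbers do not depend on the subsequence. Since $a$ and $b$ are non-decreasing along the list, for $1\le i\le q$ we have
$$a(w_i)\le j\iff P(\alpha(j))\ge i,\qquad b(w_i)\le j\iff P(\beta(j))\ge i.\tag{3}$$

**Lemma 3.2.** *The subsequence $w_1,\dots,w_q$ is a spine if and only if its counting function satisfies the following conditions.*

- **(P1)** *$P(\alpha(i))\ge i$ for $1\le i\le q$.*
- **(P2)** *For $1\le i,j\le q$, exactly one of $P(\alpha(i))\ge j$ and $P(\beta(j-1))\ge i$ holds.*
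- **(P3)** *$P(\alpha(a(v)))>P(\beta(b(v)-1))$ for every vertex $v$.*
- **(P4)** *$P(\beta(b(v)))\ge a(v)-1$ for every vertex $v$.*

*Proof.* By (3), condition (P1) says that $a(w_i)\le i$ for all $i$. Condition (P2) says that, for all $i$ and $j$,
$$a(w_j)\le i\iff b(w_i)\ge j.\tag{4}$$

We first show that (P1) and (P2) together are equivalent to (S1). Assume (S1). Then (P1) is clear. If $j\le i$, both sides of (4) are true. If $j>i$, its two sides say $w_j\in C_i$ and $w_i\in C_j$, so they are equivalent.

Conversely, assume (P1) and (P2). Taking $j=i$ in (4) gives $w_i\in C_i$. Applying (4) to $(i,j)$ and to $(j,i)$ gives
$$a(w_j)\le i\le b(w_j)\iff a(w_i)\le j\le b(w_i).$$
Thus (S1) holds.

Next, by (3), $R(v)\subseteq R(w_i)$ if and only if
$$P(\beta(b(v)-1))<i\le P(\alpha(a(v))).$$
Hence (S2) is equivalent to (P3).

Finally, (P4) is automatic when $a(v)=1$ or $b(v)=q$. In the remaining cases it says, by (3), that $b(w_{a(v)-1})\le b(v)$. Given (S1), this is equivalent to $w_{a(v)-1}\notin C_{b(v)+1}$. So, given (S1), condition (P4) is equivalent to (S3). ∎

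### 3.2. Finding a counting function

We use the standard encoding of a bounded integer by its thresholds (see [10]). For $0\le t\le p$ and $0\le i\le q+1$, let $X_{t,i}$ be a Boolean variable standing for "$P(t)\ge i$". Let $\Phi$ consist of the following clauses.

- **(F1)** For $0\le t\le p$ and $0\le i\le q$:
$$X_{t,0},\qquad \neg X_{t,q+1},\qquad X_{t,i+1}\to X_{t,i}.$$
- **(F2)** The clauses $\neg X_{0,1}$ and $X_{p,q}$, and for $1\le t\le p$ and $0\le i\le q$:
$$X_{t-1,i}\to X_{t,i},\qquad X_{t,i+1}\to X_{t-1,i}.$$
- **(F3)** For $1\le i,j\le q$:
$$X_{\alpha(i),i},\qquad X_{\alpha(i),j}\vee X_{\beta(j-1),i},\qquad \neg X_{\alpha(i),j}\vee\neg X_{\beta(j-1),i}.$$
- **(F4)** For every vertex $v$ and $0\le i\le q$:
$$X_{\beta(b(v)-1),\,i}\to X_{\alpha(a(v)),\,i+1},\qquad X_{\beta(b(v)),\,a(v)-1}.$$

**Lemma 3.3.** *The formula $\Phi$ is satisfiable if and only if the clique path has a spine. A satisfying assignment yields a spine.*

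*Proof.* The assignments satisfying (F1) correspond bijectively to the functions $P:\{0,\dots,p\}\to\{0,\dots,q\}$, through $P(t)=\max\{i:X_{t,i}\text{ is true}\}$. Under this correspondence, (F2) expresses (2), and (F3) expresses (P1) and (P2).

For $A,B\in\{0,\dots,q\}$, the inequality $A>B$ holds if and only if $B\ge i$ implies $A\ge i+1$ for all $0\le i\le q$. Hence (F4) expresses (P3) and (P4). The result follows from Lemmas 3.1 and 3.2. ∎

> **ALGORITHM 1**
>
> **Input:** A connected graph $G$.
> **Output:** An interval square root of $G$, or NO if there is none.
>
> 1. Compute a clique path of $G$. If there is none, return NO.
> 2. Compute the ranges, the list $u_1,\dots,u_p$, and the numbers $\alpha(j)$ and $\beta(j)$.
> 3. Solve the 2-SAT formula $\Phi$. If it is unsatisfiable, return NO.
> 4. Read off $P$, and take as spine the vertices $u_t$ with $P(t)>P(t-1)$.
> 5. Return the root constructed from this spine in Theorem 2.4.

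**Theorem 3.4.** SQUARE OF INTERVAL GRAPH *can be solved in $O(n^2)$ time. If an interval square root exists, one can be computed, with an interval model, within the same bound.*

*Proof.* Apply Algorithm 1 to each component. It is correct by Theorem 2.4, Corollary 2.5 and Lemma 3.3. Step 1 takes linear time [2], and Steps 2, 4 and 5 take $O(n^2)$ time. Since $p,q\le n$, the formula $\Phi$ has $O(n^2)$ variables and clauses. Each clause has at most two literals, so Step 3 takes $O(n^2)$ time [1]. ∎

## 4. Squares of strongly chordal graphs

We now show that the choice of centers becomes hard when the line is replaced by a rooted tree. For a graph class $\mathcal H$, consider the following problem.

SQUARE OF $\mathcal H$-GRAPH
*Instance:* A graph $G$.
*Question:* Is there a graph $H\in\mathcal H$ with $G=H^2$?

We reduce from the following NP-complete problem [7].

3-SAT
*Instance:* Variables $x_1,\dots,x_n$ and clauses $c_1,\dots,c_m$, $m\ge1$, each with three distinct literals.
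*Question:* Is there a truth assignment satisfying all clauses?

The reduction first translates the formula into the task of placing *elements* into distinct *slots*, after setting some two-position *switches*. The graph $G$ will have a maximal clique for every element and every switch. Choosing its center will amount to placing the element or setting the switch.

Put $M=m+n$ and $N=2M+4nm+2n+1$.

**Elements.** The set $U$ of elements is the disjoint union of blocks $U_1,\dots,U_{M+1}$.

- For $j\le m$, the block $U_j$ contains an element $e_{j,\lambda}$ for each literal $\lambda$ of $c_j$. In addition, $U_1$ contains an *anchor* $e_\lambda$ for each of the $2n$ literals $\lambda$.
- For $i\le n$, the block $U_{m+i}$ consists of $e_{m+i,x_i}$ and $e_{m+i,\neg x_i}$.
- The block $U_{M+1}$ consists of $N$ *dummy* elements.

**Switches.** The set $Y$ of switches consists of the $2n$ literals and $M$ further symbols $p_1,\dots,p_M$. Each switch $y$ has two nonempty sets $Z_y^-\subseteq Z_y^+\subseteq U$.

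- For a literal $\lambda$, let $Z_\lambda^-=\{e_\lambda\}$. The set $Z_\lambda^+$ consists of $e_\lambda$ and all elements of the form $e_{h,\lambda}$.
- Let $Z_{p_h}^+=U_1\cup\dots\cup U_h$. Let $Z_{p_h}^-=Z_{p_h}^+$ if $h\le m$, and $Z_{p_h}^-=U_1\cup\dots\cup U_{h-1}$ if $h>m$.

**Slots.** Every slot $s$ has a *type* $\tau(s)\subseteq Y$. Write $T_h=\{p_h,\dots,p_M\}$, so that $T_{M+1}=\emptyset$. The set $K$ of slots consists of:

- two slots of type $T_h$, for each $h\le M$;
- two slots of type $T_j\cup\{\lambda\}$, for each $j\le m$ and each literal $\lambda$;
- one slot of type $T_{m+i}\cup\{x_i\}$ and one of type $T_{m+i+1}\cup\{\neg x_i\}$, for each $i\le n$;
- $N+1$ slots of type $\emptyset$.

Exactly $N-1$ slots have a nonempty type.

A *setting* is a map $\sigma:Y\to\{-,+\}$. It gives each element $e$ the type
$$\tau_\sigma(e)=\{y\in Y: e\in Z_y^{\sigma(y)}\}.$$
The setting is *feasible* if there is an injection $\varphi:U\to K$ with $\tau(\varphi(e))=\tau_\sigma(e)$ for all $e$. Equivalently, no type is given to more elements than it has slots.

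**Lemma 4.1.** *The formula is satisfiable if and only if there is a feasible setting.*

*Proof.* Under a setting $\sigma$, dummies have type $\emptyset$, and the anchor $e_\lambda$ has type $T_1\cup\{\lambda\}$. An element $e_{h,\lambda}$ has type $T_{h'}\cup\{\lambda\}$ if $\sigma(\lambda)=+$, and type $T_{h'}$ otherwise. Here $h'=h+1$ if $h>m$ and $\sigma(p_h)=-$, and $h'=h$ in all other cases.

Suppose that $\sigma$ is feasible. Make $x_i$ true exactly when $\sigma(p_{m+i})=+$. We claim that every literal $\lambda$ with $\sigma(\lambda)=+$ is true. If $\sigma(x_i)=+$ and $x_i$ is false, then $e_{m+i,x_i}$ has type $T_{m+i+1}\cup\{x_i\}$. If $\sigma(\neg x_i)=+$ and $x_i$ is true, then $e_{m+i,\neg x_i}$ has type $T_{m+i}\cup\{\neg x_i\}$. Neither type has a slot, which proves the claim.

If all three literals of a clause $c_j$ were set to $-$, three elements would have type $T_j$, which has only two slots. So every clause has a true literal.

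Conversely, take a satisfying assignment. Set the true literals to $+$ and the false literals to $-$. Set $p_{m+i}$ to $+$ exactly when $x_i$ is true, and set $p_1,\dots,p_m$ to $+$.

For $j\le m$, at most two elements have type $T_j$, since $c_j$ has at most two false literals. At most two elements have type $T_j\cup\{\lambda\}$, since the only candidates are $e_{j,\lambda}$ and the anchor $e_\lambda$.

The two elements of $U_{m+i}$ have types $T_{m+i}\cup\{x_i\}$ and $T_{m+i}$ if $x_i$ is true. They have types $T_{m+i+1}\cup\{\neg x_i\}$ and $T_{m+i+1}$ if $x_i$ is false. So the type containing a literal has its own slot. Each $T_h$ with $m<h\le M$ occurs at most twice, and $\emptyset$ occurs at most $N+1$ times. Hence $\sigma$ is feasible. ∎

We now define the graph $G$. Its vertices are:

**(I)** the slots $s\in K$;

**(II)** two vertices $y^-$ and $y^+$ for every switch $y\in Y$;

**(III)** a *private* vertex $z_t$ for every $t\in U\cup Y$.

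Two distinct vertices are adjacent if and only if they lie together in one of the following sets:

**(I)** $C_e=\{z_e\}\cup K\cup\{y^\varepsilon: y\in Y,\ \varepsilon\in\{-,+\},\ e\in Z_y^\varepsilon\}$, for $e\in U$;

**(II)** $C_y=\{z_y,y^-,y^+\}\cup\{s\in K: y\in\tau(s)\}$, for $y\in Y$.

The graph $G$ can be built in polynomial time. It is connected, because every $C_e$ contains $K$ and every $C_y$ meets some $C_e$. For each $t\in U\cup Y$ we have $C_t=N_G[z_t]$, so the sets $C_t$ are distinct maximal cliques of $G$.

**Lemma 4.2.** *If there is a feasible setting, then $G$ is the square of a directed path graph.*

*Proof.* Let $\sigma$ be feasible, with injection $\varphi$. Put $w_e=\varphi(e)$ for $e\in U$, and $w_y=y^{\sigma(y)}$ for $y\in Y$. These vertices are distinct. We construct a root in which $w_t$ is a center of $C_t$.

Start with a rooted tree that has a node $o$ and two nodes $d_y^-,d_y^+$ for each switch $y$. It consists of a trunk
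$$d_{p_1}^-\to d_{p_1}^+\to d_{p_2}^-\to d_{p_2}^+\to\dots\to d_{p_M}^-\to d_{p_M}^+\to o$$
and one branch $o\to d_\lambda^+\to d_\lambda^-$ for each literal $\lambda$.

Represent $y^-$ by the path $\{d_y^-\}$, and $y^+$ by the path $\{d_y^-,d_y^+\}$.

For a slot $s$, define sets $A^-(s)\subseteq A^+(s)\subseteq Y$ by
$$A^\varepsilon(s)=\begin{cases}\{y:e\in Z_y^\varepsilon\}&\text{if }s=\varphi(e),\\ \tau(s)&\text{if }s\notin\varphi(U).\end{cases}$$
In both cases,
$$y\in A^{\sigma(y)}(s)\iff y\in\tau(s).\tag{5}$$
Represent $s$ by the node set
$$\{o\}\cup\{d_y^\varepsilon: \varepsilon\in\{-,+\},\ y\in A^\varepsilon(s)\}.$$

We check that this set is a directed path. Its nodes on the trunk form a final segment of the trunk. For $s=\varphi(e)$ this holds because
$$Z_{p_1}^-\subseteq Z_{p_1}^+\subseteq Z_{p_2}^-\subseteq\dots\subseteq Z_{p_M}^+,$$
and for the other slots it follows from the form of the types. Moreover, $A^+(s)$ contains at most one literal $\lambda$, and the set contains $d_\lambda^+$ whenever it contains $d_\lambda^-$. So below $o$ it follows an initial segment of at most one branch.

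Finally, for each $t\in U\cup Y$, attach a new child to the last node of the path of $w_t$. Extend the path of $w_t$ to this child, and represent $z_t$ by the child alone. No path is extended twice, since the $w_t$ are distinct.

Let $H$ be the resulting directed path graph. Its edges are exactly the following:

- all pairs of slots;
- the pairs $y^-y^+$;
- the pairs $sy^\varepsilon$ with $y\in A^\varepsilon(s)$;
- the pairs $z_tw_t$.

It follows that $N_H[w_e]=C_e$ for every element $e$. By (5), $N_H[w_y]=C_y$ for every switch $y$.

We show that every other closed neighborhood of $H$ lies in some $C_t$. Clearly $N_H[z_t]\subseteq C_t$. If $y^\varepsilon\ne w_y$, then
$$N_H[y^\varepsilon]\subseteq K\cup\{y^-,y^+\}\subseteq C_e$$
for any $e\in Z_y^-$.

It remains to consider a slot $s\notin\varphi(U)$. We have $\tau(s)\subseteq T_1\cup\{\lambda\}$ for some literal $\lambda$, and the anchor $e_\lambda$ belongs to $Z_y^-$ for every $y\in T_1\cup\{\lambda\}$. Therefore
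$$N_H[s]=K\cup\{y^-,y^+:y\in\tau(s)\}\subseteq C_{e_\lambda}.$$
By $(\ast)$, $H^2=G$. ∎

**Lemma 4.3.** *If $G$ has a neighborhood-Helly square root, then there is a feasible setting.*

*Proof.* Let $H$ be such a root. By Proposition 2.1, there are distinct vertices $w_t$, $t\in U\cup Y$, with $N_H[w_t]=C_t$, and
$$w_t\in C_{t'}\iff w_{t'}\in C_t.\tag{6}$$

No $w_t$ is a private vertex. Indeed, the only private vertex in $C_t$ is $z_t$. If $w_t=z_t$, then $N_H[z_t]=N_G[z_t]$, so no vertex is at distance two from $z_t$ in $H$. Since $H$ is connected, this gives $C_t=V_G$, which is false.

Let $d$ be a dummy element. Then $C_d=\{z_d\}\cup K$, so $w_d$ is a slot. Hence $w_d\in C_e$ for every element $e$. By (6), $w_e\in C_d$, so every $w_e$ is a slot.

Let $y$ be a switch, and suppose that $w_y$ is a slot. Then $w_y\in C_e$ for all $e\in U$. By (6), all the slots $w_e$ lie in $C_y$ and so have nonempty types. This is impossible, since $|U|\ge N$ and only $N-1$ slots have a nonempty type.

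Thus $w_y\in\{y^-,y^+\}$ for every switch $y$. Define $\sigma$ by $w_y=y^{\sigma(y)}$. For every element $e$ and switch $y$,
$$y\in\tau(w_e)\iff w_e\in C_y\iff w_y\in C_e\iff e\in Z_y^{\sigma(y)}.$$
The injection $e\mapsto w_e$ therefore shows that $\sigma$ is feasible. ∎

Lemma 4.2 produces a root in the smallest of our classes, while Lemma 4.3 accepts a root from the largest. One reduction therefore covers every class between them.

**Theorem 4.4.** *Let $\mathcal H$ be a class of neighborhood-Helly graphs that contains all directed path graphs. Then* SQUARE OF $\mathcal H$-GRAPH *is NP-hard. In particular, it is NP-complete for directed path graphs, for strongly chordal graphs and for dually chordal graphs.*

*Proof.* By Lemmas 4.1–4.3, the formula is satisfiable if and only if $G$ has a square root in $\mathcal H$. The three named classes can be recognized in polynomial time [20, 4, 19]. For each of them, a root is therefore a certificate that can be checked in polynomial time. ∎

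## 5. Conclusion and open problems

Interval square roots can be computed in quadratic time, whereas it is NP-complete to decide whether a directed path or strongly chordal square root exists. Together with the results of Lau and Corneil [12], this determines the complexity for every class in the first chain of Section 1.

Two natural extensions are not covered by our proofs. The first concerns higher powers. For squares, the symmetry rule (P2) links just two threshold statements, which is why 2-SAT applies. For higher powers, paths between a center and the vertices of its clique have intermediate vertices, and we do not know how to eliminate them.

**Problem 5.1.** For fixed $k\ge3$, can $k$-th powers of interval graphs be recognized in polynomial time?

The second concerns the tree in Lemma 4.2, whose number of leaves grows with the formula.

**Problem 5.2.** For fixed $\ell\ge2$, what is the complexity of recognizing squares of graphs represented by directed paths in a rooted tree with at most $\ell$ childless nodes?

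Theorem 3.4 is the case $\ell=1$.
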